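# A short proof of the Wiener limit for the test process of a parametric point process

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $N$ be a stationary multivariate point process, observed on $[0,T]$, whose intensity is known up to a finite-dimensional parameter. Baars, Can and Laeven compensate $N$ with the fitted intensity and apply an innovation martingale transformation. Their main theorem states that the resulting test process has a standard Wiener limit. We give a one-page proof based on the ergodic theorem, a time change to Poisson processes and Donsker's theorem. The original argument uses two assertions that do not follow from its stated assumptions. We show by counterexample that the theorem fails without either of them, prove it with them, and verify them in the standard setting. In that setting the convergence also extends to the whole unit interval.

## 1. Introduction

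Parametric point processes serve as models for earthquakes, infections, trades and many other streams of events. The classical check of such a model, due to Ogata (1988), rescales time by the fitted compensator and compares the outcome with a unit Poisson process. The comparison is exact at the true parameter (Meyer, 1971), but estimating the parameter changes the null distribution of the usual test statistics.

Khmaladze (1981) introduced a transformation that removes this effect. For counting processes in large populations, see Andersen et al. (1993) and Sun, Tiwari and Zalkikar (2001), and see Can, Khmaladze and Laeven (2026) for a unitary alternative. The case of one long stationary path is due to Baars, Can and Laeven (2025), henceforth BCL. Their main result, Theorem 4, says that the transformed process converges to a standard Wiener process on $[0,\tau]$ for every $\tau<1$.

The proof in BCL, the only one we know, starts by finding the limit of the untransformed process. This involves a Cramér–Wold device for processes, a multivariate functional limit theorem for discrete-time martingales, a discretization estimate and a separate limit theorem for the compensators. The limit is then transformed using a theorem of Can et al. (2015), and the result is carried back to the data by a Skorokhod representation.

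In this paper, we dispense with all of these. The transformation is a fixed bounded linear operator that annihilates straight lines. The estimation error contributes a random straight line, which can therefore be deleted for finite $T$, before any limit is taken. What remains is, up to a negligible error, a time-changed Poisson process. The limit of the untransformed process, which depends on the joint behavior of the estimator and the martingale, never appears.

One qualification is necessary: **read literally, Theorem 4 of BCL is false.** Its proof asserts that an integrated Taylor remainder is negligible and that the plug-in normalization is consistent. Neither assertion follows from the listed assumptions, and the conclusion can fail when either does (Proposition 2). We prove the theorem with exactly these two assertions as hypotheses, and so cover every case in which the original argument is valid. Both hold automatically under BCL's maximum likelihood assumptions, with the empirical normalization suggested in their Algorithm 1 (Proposition 1).

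The ingredients are not new. The decomposition into a martingale and an estimation term is the one in BCL. Deriving Gaussian limits from a Poisson time change is the method of Kurtz (1978); see also Ethier and Kurtz (1986, Chapter 11). Annihilating the drift in a finite-sample expansion is familiar from other uses of Khmaladze's transformation, such as Stute, Thies and Zhu (1998). Lemma 3 below is classical (Jeulin and Yor, 1979; Khmaladze, 1981), and we include its proof. Our contributions are the short route through these ingredients, the counterexamples and the extension to $\tau=1$.

Section 2 fixes the setting, and Section 3 presents the main theorem and the steps leading to it. Section 4 examines the two hypotheses and the endpoint, and Section 5 concludes. Appendix A contains the entire proof of the main theorem, and Appendix B the proofs for Section 4.

## 2. Setup and assumptions

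Let $N=(N^{(1)},\dots,N^{(d)})$ be a point process on $\mathbb R$ with no simultaneous events, and let $N(t)$ count the events in $[0,t]$. The model is $\{\mathbb P_\theta:\theta\in\Theta\}$, with $\Theta\subset\mathbb R^m$ open, convex and bounded. The conditional intensity under $\mathbb P_\theta$ is $\lambda_\theta$, and $D\lambda_\theta$ denotes its derivative in $\theta$. As in BCL, $\lambda_\theta(t)$ is the time shift of $\lambda_\theta(0)$. The true parameter is $\theta_0$, and probabilities and expectations refer to $\mathbb P_{\theta_0}$ unless indicated otherwise.

The following assumptions are those of BCL, with the same numbering.

**Assumptions 1.** Under every $\mathbb P_\theta$, the process $N$ is stationary, ergodic and orderly. Its law on each $[0,T]$ is absolutely continuous with respect to the unit Poisson law.

**Assumptions 2.** For every $\theta\in\Theta$:

- (i) $\lambda_\theta$ is predictable;
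- (ii) $\lambda_{\theta'}(0)=\lambda_\theta(0)$ a.s. only if $\theta'=\theta$;
- (iii) $\theta'\mapsto\lambda_{\theta'}(0)$ is a.s. continuously differentiable, and $D\lambda_\theta(0)\in L^2(\mathbb P_\theta)$;
- (iv) the coordinates of $\lambda_\theta(0)$ are positive $\mathbb P_\theta$-a.s.;
- (v) $\sup_{\theta'\in U}|\lambda_{\theta'}(0)|\in L^1(\mathbb P_\theta)$ for some neighborhood $U$ of $\theta$.

In addition, (vi) the limit $\alpha:=\lim_{t\to\infty}t^{-1}\int_0^tD\lambda_{\theta_0}(s)\,ds$ exists a.s.

**Assumption 3.** The estimator $\hat\theta_T$ is such that $\Delta_T:=\sqrt T(\hat\theta_T-\theta_0)$ converges in distribution.

Put $\mu_\theta:=\mathbb E_\theta N(1)=\mathbb E_\theta\lambda_\theta(0)$ and $\mu:=\mu_{\theta_0}$. By Assumptions 2(iv) and 2(v), $\mu\in(0,\infty)^d$. Let $\hat\mu_T$ be an estimator of $\mu$; Theorem 4 of BCL takes $\hat\mu_T=\mu_{\hat\theta_T}$. For $u\in[0,1]$, define
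$$
R_T(u):=\frac1{\sqrt T}\int_0^{uT}\Big(\lambda_{\hat\theta_T}(s)-\lambda_{\theta_0}(s)-D\lambda_{\theta_0}(s)(\hat\theta_T-\theta_0)\Big)\,ds .
$$
Writing $\|\cdot\|$ for the supremum norm, the two assertions mentioned in the Introduction are
$$
\textbf{(R)}\quad \|R_T\|\stackrel{\mathbb P}{\to}0,\qquad\qquad \textbf{(N)}\quad \hat\mu_T\stackrel{\mathbb P}{\to}\mu .
$$
In BCL, (R) is the first display in the proof of Theorem 2, and (N) is the first half of the proof of Theorem 4. Quantities that are defined only with probability tending to one may be given any value elsewhere.

Throughout, $W$ is a standard Wiener process, and $\Rightarrow$ denotes weak convergence as $T\to\infty$ in the strong Skorokhod $J_1$ topology. We write $w(f,\delta):=\sup_{|x-y|\le\delta}|f(x)-f(y)|$. Besides the ergodic theorem, the main proof uses three textbook facts.

**(F1) Time change** (Meyer, 1971; Brown and Nair, 1988). Suppose that the counting processes $N^{(k)}$ have no common jumps and have continuous compensators $\Lambda^{(k)}$ with $\Lambda^{(k)}(\infty)=\infty$. Then $N^{(k)}=\Pi^{(k)}\circ\Lambda^{(k)}$, where $\Pi^{(1)},\dots,\Pi^{(d)}$ are independent unit Poisson processes.

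**(F2) Donsker's theorem for Poisson processes** (Billingsley, 1999; Whitt, 2002). With $P_T^{(k)}(x):=T^{-1/2}(\Pi^{(k)}(xT)-xT)$, we have $P_T\Rightarrow W$ on every interval $[0,c]$.

**(F3) Continuous limits** (Billingsley, 1999). Let $Y_T\Rightarrow Y$, where $Y$ has continuous paths. The convergence survives the addition of terms that are $o_{\mathbb P}(1)$ in supremum norm. It is preserved by measurable maps that are continuous for that norm. Finally, $w(Y_T,\varepsilon_T)\stackrel{\mathbb P}\to0$ whenever $\varepsilon_T\stackrel{\mathbb P}\to0$.

## 3. The Wiener limit of the test process

Let $\Lambda(t):=\int_0^t\lambda_{\theta_0}(s)\,ds$. For $u\in[0,1]$, the process compensated at the true and at the fitted parameter is, respectively,
$$
X_T(u):=\frac{N(uT)-\Lambda(uT)}{\sqrt T},\qquad 
\hat\eta_T(u):=\frac1{\sqrt T}\Big(N(uT)-\int_0^{uT}\lambda_{\hat\theta_T}(s)\,ds\Big).
$$
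The innovation martingale transformation acts coordinatewise by
$$
(Kf)(u):=f(u)-\int_0^u\frac{f(1)-f(v)}{1-v}\,dv ,
$$
and the test process is
$$
\hat W_T:=\operatorname{diag}(\hat\mu_T)^{-1/2}K\hat\eta_T .
$$
For $\hat\mu_T=\mu_{\hat\theta_T}$, this is the process $\mathscr T_{\hat\theta_T}(\hat\eta^{(T)})$ of BCL. Put $\Sigma:=\operatorname{diag}(\mu)^{1/2}$. The argument has three steps.

1. We write $X_T$ as a centered Poisson process run on an almost deterministic clock.
2. We show that $\hat\eta_T$ differs from $X_T$ by a random straight line and a negligible error.
3. We check that $K$ annihilates the line and preserves the Wiener law.

### 3.1. Reduction to Poisson processes

**Lemma 1.** *Under Assumptions 1 and 2, $X_T\Rightarrow\Sigma W$ on $[0,1]$.*

### 3.2. Separating the straight line

Define $\zeta_T(u):=\hat\eta_T(u)+u\,\alpha\Delta_T$.

**Lemma 2.** *Under Assumptions 1–3 and (R), $\|\zeta_T-X_T\|\stackrel{\mathbb P}\to0$.*

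### 3.3. Applying the transformation

**Lemma 3.** *For $\tau\in(0,1)$, the map $K:D([0,1],\mathbb R^d)\to D([0,\tau],\mathbb R^d)$ is linear and bounded in supremum norm. It annihilates every function $u\mapsto uc$ with $c\in\mathbb R^d$, and $KW$ is a standard Wiener process.*

Together, the lemmas give the main result.

**Theorem 1.** *Suppose that Assumptions 1–3, (R) and (N) hold. Then, for every $\tau\in(0,1)$,*
$$
\hat W_T\Rightarrow W\quad\text{in }D([0,\tau],\mathbb R^d).
$$

## 4. The two hypotheses and the endpoint

### 4.1. Verifying (R) and (N)

A convenient sufficient condition for (R) is an integrable Lipschitz constant. For $r>0$, let
$$
L(t):=\sup_{0<|h|\le r}\frac{|\lambda_{\theta_0+h}(t)-\lambda_{\theta_0}(t)|}{|h|}.
$$
We say that **(L)** holds if $\mathbb E L(0)<\infty$ for some $r>0$.

**Proposition 1.** *Suppose that Assumptions 1–3 hold.*

*(i) Condition (L) implies (R).*

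*(ii) Condition (L) holds if $D\lambda_\theta(0)$ has an integrable bound for $\theta$ near $\theta_0$, which is the condition in Remark 1 of BCL. It also holds under their maximum likelihood Assumptions C.1.*

*(iii) Condition (N) holds for $\hat\mu_T=N(T)/T$, and for $\hat\mu_T=\bar\mu(\hat\theta_T)$ with $\bar\mu(\theta):=\mathbb E_{\theta_0}\lambda_\theta(0)$. It holds for $\hat\mu_T=\mu_{\hat\theta_T}$ if $\theta\mapsto\mu_\theta$ is continuous at $\theta_0$.*

**Remark 1.** The dominated convergence argument that BCL give for (N) keeps the measure fixed at $\mathbb P_{\theta_0}$. It therefore establishes the consistency of $\bar\mu(\hat\theta_T)$, and not that of $\mu_{\hat\theta_T}$.

### 4.2. Neither hypothesis can be dropped

**Proposition 2.** *Take $\hat\mu_T=\mu_{\hat\theta_T}$. There are two families of renewal processes with the following properties. Both satisfy Assumptions 1–3, with an estimator that is asymptotically normal at every parameter value. In family (a), condition (N) holds, and in family (b), condition (R) holds. In neither family does $\hat W_T$ converge to $W$ on $[0,\tau]$, for any $\tau\in(0,1)$.*

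### 4.3. Convergence up to the endpoint

Under (L), there is no need to stop at some $\tau<1$.

**Theorem 2.** *Suppose that Assumptions 1–3, (L) and (N) hold. Then $\hat W_T\Rightarrow W$ in $D([0,1],\mathbb R^d)$.*

## 5. Concluding remarks

The proof of Theorem 1 uses only the tightness of $\Delta_T$, so the estimator need not have a limit law. Stationarity and ergodicity enter only through $\Lambda(t)/t\to\mu$. The theorem therefore also holds for nonstationary processes that satisfy this law of large numbers with a constant $\mu\in(0,\infty)^d$, together with Assumption 2(vi), tightness of $\Delta_T$, (R) and (N).

We have treated only the limit under the null hypothesis. The results of BCL on power, and on tests that use a growing number of increments, are not addressed here.

## References

Andersen, P. K., Borgan, Ø., Gill, R. D. and Keiding, N. (1993), *Statistical Models Based on Counting Processes*, Springer.

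Baars, J. R., Can, S. U. and Laeven, R. J. A. (2025), 'Asymptotically distribution-free goodness-of-fit testing for point processes', arXiv:2503.24197.

Billingsley, P. (1999), *Convergence of Probability Measures*, 2nd edn, Wiley.

Brown, T. C. and Nair, M. G. (1988), 'A simple proof of the multivariate random time change theorem for point processes', *J. Appl. Probab.* **25**, 210–214.

Can, S. U., Einmahl, J. H. J., Khmaladze, E. V. and Laeven, R. J. A. (2015), 'Asymptotically distribution-free goodness-of-fit testing for tail copulas', *Ann. Statist.* **43**, 878–902.

Can, S. U., Khmaladze, E. V. and Laeven, R. J. A. (2026), 'Goodness-of-fit testing for point processes in large populations', arXiv:2605.15814.

Ethier, S. N. and Kurtz, T. G. (1986), *Markov Processes: Characterization and Convergence*, Wiley.

Jeulin, T. and Yor, M. (1979), 'Inégalité de Hardy, semimartingales, et faux-amis', *Séminaire de Probabilités* **13**, 332–359.

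Khmaladze, E. V. (1981), 'Martingale approach in the theory of goodness-of-fit tests', *Theory Probab. Appl.* **26**, 240–257.

Kurtz, T. G. (1978), 'Strong approximation theorems for density dependent Markov chains', *Stoch. Process. Appl.* **6**, 223–240.

Meyer, P.-A. (1971), 'Démonstration simplifiée d'un théorème de Knight', *Séminaire de Probabilités* **5**, 191–195.

Ogata, Y. (1988), 'Statistical models for earthquake occurrences and residual analysis for point processes', *J. Am. Stat. Assoc.* **83**, 9–27.

Stute, W., Thies, S. and Zhu, L.-X. (1998), 'Model checks for regression: An innovation process approach', *Ann. Statist.* **26**, 1916–1934.

Sun, Y., Tiwari, R. C. and Zalkikar, J. N. (2001), 'Goodness of fit tests for multivariate counting process models with applications', *Scand. J. Stat.* **28**, 241–256.

Whitt, W. (2002), *Stochastic-Process Limits*, Springer.

## Appendix A: Proofs for Section 3

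If $G$ is continuous on $[0,\infty)$ and $G(t)/t\to c$, then for each $\varepsilon>0$ there is a constant $C_\varepsilon$ with $|G(t)-ct|\le C_\varepsilon+\varepsilon t$ for all $t$. Hence
$$
\sup_{u\in[0,1]}\big|G(uT)/T-uc\big|\to0. \tag{A1}
$$

### Step 1: Reduction to Poisson processes

*Proof of Lemma 1.* The ergodic theorem gives $\Lambda(t)/t\to\mu$ a.s. Thus (F1) applies, and
$$
X_T^{(k)}(u)=P_T^{(k)}\big(\Lambda^{(k)}(uT)/T\big).
$$
By (A1), $\varepsilon_T:=\sup_u|\Lambda(uT)/T-u\mu|\to0$ a.s. Consider $P_T$ on $[0,1+|\mu|]$. When $\varepsilon_T\le1$,
$$
\sup_u\big|X_T^{(k)}(u)-P_T^{(k)}(\mu^{(k)}u)\big|\le w(P_T,\varepsilon_T),
$$
and the right-hand side tends to zero in probability by (F2) and (F3). By the same two facts, $X_T$ converges weakly to $(W^{(k)}(\mu^{(k)}\,\cdot\,))_{k\le d}$, which has the law of $\Sigma W$. ∎

### Step 2: Separating the straight line

*Proof of Lemma 2.* By the definitions,
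$$
\zeta_T(u)-X_T(u)=\Big(u\alpha-\frac1T\int_0^{uT}D\lambda_{\theta_0}(s)\,ds\Big)\Delta_T-R_T(u).
$$
The bracket tends to zero uniformly in $u$, a.s., by Assumption 2(vi) and (A1). The factor $\Delta_T$ is tight, and $\|R_T\|\stackrel{\mathbb P}\to0$ by (R). ∎

### Step 3: Applying the transformation

*Proof of Lemma 3.* Linearity and measurability are clear, and $\|Kf\|\le\big(1+2\log\frac1{1-\tau}\big)\|f\|$. If $f(u)=uc$, the integrand in $Kf$ equals $c$, so $Kf=0$.

The process $KW$ is continuous, centered and Gaussian, with independent coordinates. It remains to find its covariance when $d=1$. With $a(v):=(W(1)-W(v))/(1-v)$, we have
$$
\mathbb E[W(u)a(v)]=\frac{(u-v)^+}{1-v},\qquad \mathbb E[a(v)a(v')]=\frac1{1-v\wedge v'} .
$$
Therefore
$$
\mathbb E[KW(u)\,KW(u')]=u\wedge u'-\int_0^{u}\frac{(u'-v)^+}{1-v}\,dv-\int_0^{u'}\frac{(u-v')^+}{1-v'}\,dv'+\int_0^u\!\!\int_0^{u'}\frac{dv'\,dv}{1-v\wedge v'} .
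$$
The parts of the double integral over $\{v<v'\}$ and $\{v'<v\}$ are exactly the two single integrals. The covariance is thus $u\wedge u'$. ∎

*Proof of Theorem 1.* Lemmas 1 and 2 give $\zeta_T\Rightarrow\Sigma W$. By Lemma 3 and (F3),
$$
K\hat\eta_T=K\zeta_T\Rightarrow\Sigma KW\stackrel d=\Sigma W\quad\text{on }[0,\tau].
$$
Since $\operatorname{diag}(\hat\mu_T)^{-1/2}\stackrel{\mathbb P}\to\Sigma^{-1}$ by (N), Slutsky's lemma completes the proof. ∎

## Appendix B: Proofs for Section 4

### Verifying (R) and (N)

*Proof of Proposition 1.* (i) For $\delta\le r$, define the stationary process
$$
\rho_\delta(s):=\sup_{0<|h|\le\delta}\frac{|\lambda_{\theta_0+h}(s)-\lambda_{\theta_0}(s)-D\lambda_{\theta_0}(s)h|}{|h|}.
$$
We have $\rho_\delta(0)\le2L(0)$, and $\rho_\delta(0)\to0$ a.s. as $\delta\downarrow0$. Hence $\mathbb E\rho_\delta(0)\to0$ by dominated convergence. Take $\delta=T^{-1/4}$. With probability tending to one, $|\hat\theta_T-\theta_0|\le\delta$, and then
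$$
\|R_T\|\le|\Delta_T|\cdot\frac1T\int_0^T\rho_\delta(s)\,ds .
$$
The first factor is tight, and the second has mean $\mathbb E\rho_\delta(0)\to0$.

(ii) The first claim follows from the mean value inequality. Under Assumptions C.1(iii) and C.1(iv)(b) of BCL, $\theta\mapsto\lambda_\theta(0)$ is $C^3$, its second derivatives at $\theta_0$ are square integrable, and its third derivatives have an integrable bound near $\theta_0$. Taylor's formula and Assumption 2(iii) then give an integrable bound on $D\lambda_\theta(0)$ near $\theta_0$.

(iii) By Lemma 1 and the ergodic theorem, $N(T)/T=\Lambda(T)/T+X_T(1)/\sqrt T\stackrel{\mathbb P}\to\mu$. The function $\bar\mu$ is continuous at $\theta_0$ by Assumptions 2(iii) and 2(v) and dominated convergence, and $\bar\mu(\theta_0)=\mu$. The remaining claims now follow from $\hat\theta_T\stackrel{\mathbb P}\to\theta_0$. ∎

### The counterexamples

*Proof of Proposition 2.* Let $d=m=1$, $\Theta=(-\frac12,\frac12)$ and $\theta_0=0$. Let $\mathbb P_\theta$ be the law of the stationary renewal process whose gaps have hazard rate $h_\theta$. Then
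$$
\lambda_\theta(t)=h_\theta(A(t)),\qquad \frac1{\mu_\theta}=\int_0^\infty\exp\Big(-\int_0^xh_\theta(a)\,da\Big)dx, \tag{B1}
$$
where $A(t)$ is the time elapsed since the last event strictly before $t$. In both families, set $h_\theta(a)=1+\theta$ for $a\le1$. For $a>1$, set
$$
\text{(a)}\quad h_\theta(a)=1+e^{3a/4}\,\psi(\theta e^{3a/4}),\qquad\qquad
\text{(b)}\quad h_\theta(a)=e^{-\theta^2a}+e^{-2/\theta^2}.
$$
Here $\psi:\mathbb R\to[0,1]$ is smooth, equals $1$ on $[1,4]$ and vanishes outside $[\frac12,5]$. The term $e^{-2/\theta^2}$ is read as $0$ at $\theta=0$.

*Common properties.* In both families $h_0\equiv1$, so $\mathbb P_0$ is the unit Poisson law. The hazard is smooth in $\theta$, and for each fixed $\theta$ it is bounded and bounded away from zero. This gives Assumptions 1, 2(i) and 2(iv), and shows that $A(0)$ has all moments under $\mathbb P_\theta$. Assumption 2(ii) holds because $A(0)\le1$ with positive probability. Assumption 2(vi) holds by the ergodic theorem, since $D\lambda_0(t)=\mathbf 1\{A(t)\le1\}$.

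Let $\hat p_T$ be the fraction of the complete gaps in $[0,T]$ that are longer than $1$. Put $\hat\theta_T:=-1-\log\hat p_T$ if this lies in $\Theta$, and $\hat\theta_T:=0$ otherwise. The gaps after the first event are i.i.d., and each exceeds $1$ with probability $e^{-1-\theta}$. By Anscombe's theorem and the delta method, $\sqrt T(\hat\theta_T-\theta)$ has a nondegenerate normal limit under every $\mathbb P_\theta$. In particular, Assumption 3 holds.

*Family (a).* For $\theta$ in a compact subset of $\Theta\setminus\{0\}$, both $h_\theta(a)$ and $\partial_\theta h_\theta(a)$ are uniformly bounded. For all $\theta$, we have $h_\theta(a)\le2+e^{3a/4}$, and $\mathbb E_0e^{3A(0)/4}=4$. This verifies Assumptions 2(iii) and 2(v). Since $h_\theta\ge\frac12$, dominated convergence in (B1) gives $\mu_\theta\to1$ as $\theta\to0$. Thus (N) holds.

The event $E_T:=\{1\le\Delta_T\le2\}$ has a positive limiting probability. Put $b:=\frac43\log2$. On $E_T$, for large $T$,
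$$
h_{\hat\theta_T}(a)\ge\sqrt T\qquad\text{for }\tfrac23\log T\le a\le\tfrac23\log T+b,
$$
because $\sqrt T\le e^{3a/4}\le2\sqrt T$ and $1\le\hat\theta_Te^{3a/4}\le4$ on this range.

The first $\lfloor\tau T/2\rfloor$ complete gaps after time $0$ are independent, and each is longer than $\frac23\log T+b$ with probability $e^{-b}T^{-2/3}$. With probability tending to one, they all lie in $[0,\tau T]$ and at least one of them is that long. If $E_T$ also occurs, then $\hat\eta_T$ falls by at least $b$ over some subinterval of $[0,\tau]$ of length $b/T$.

Over such an interval, the integral term in $K\hat\eta_T$ changes by at most $2b\|\hat\eta_T\|/((1-\tau)T)$. This is $o_{\mathbb P}(1)$, because
$$
\|\hat\eta_T\|\le\frac1{\sqrt T}\Big(N(T)+\int_0^T\big(2+e^{3A(s)/4}\big)\,ds\Big)=O_{\mathbb P}(\sqrt T).
$$
Consequently, on $[0,\tau]$ we have $\liminf_T\mathbb P\big(w(\hat W_T,b/T)>b/2\big)>0$. By (F3), $\hat W_T$ has no continuous weak limit.

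*Family (b).* Here $h_\theta\le2$ and $|\partial_\theta h_\theta(a)|\le a+C$ for a constant $C$. This gives Assumptions 2(iii) and 2(v), and also (L), hence (R). For $\theta\ne0$,
$$
\int_0^xh_\theta(a)\,da\le\tfrac32+\theta^{-2}+xe^{-2/\theta^2},
$$
so (B1) yields $\mu_\theta\le\exp(\frac32-\theta^{-2})$. Since $\hat\theta_T\stackrel{\mathbb P}\to0$ and $\mathbb P(\hat\theta_T=0)\to0$, it follows that $\mu_{\hat\theta_T}\stackrel{\mathbb P}\to0$.

On the other hand, Theorem 1 with the constant normalization $\mu_0=1$ shows that $K\hat\eta_T(\tau)$ converges in distribution to $\mathcal N(0,\tau)$. Hence $|\hat W_T(\tau)|\stackrel{\mathbb P}\to\infty$. ∎

### Convergence up to the endpoint

*Proof of Theorem 2.* For $\tau<1$ and $u\in[0,1]$, put
$$
(K_\tau f)(u):=f(u)-\int_0^{u\wedge\tau}\frac{f(1)-f(v)}{1-v}\,dv,\qquad I_\tau(f):=\int_\tau^1\frac{|f(1)-f(v)|}{1-v}\,dv .
$$
Then $\|Kf-K_\tau f\|\le I_\tau(f)$ on $[0,1]$ whenever the right-hand side is finite. The operator $K_\tau$ is bounded, so Proposition 1(i) and Lemmas 1 and 2 give $K_\tau\zeta_T\Rightarrow\Sigma K_\tau W$ on $[0,1]$.

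Moreover, $\mathbb EI_\tau(W)\le2\sqrt{d(1-\tau)}$. Thus $KW$ is continuous on $[0,1]$, is a standard Wiener process there by Lemma 3, and is the uniform limit of $K_\tau W$ as $\tau\uparrow1$.

Fix $C>0$ and let $T\ge(C/r)^2$. On the event $\{|\Delta_T|\le C\}$,
$$
|\zeta_T(1)-\zeta_T(v)|\le|X_T(1)-X_T(v)|+\frac CT\int_{vT}^T\big(L(s)+|\alpha|\big)\,ds .
$$
Here $\alpha=\mathbb E D\lambda_{\theta_0}(0)$ is constant by the ergodic theorem. The martingale isometry gives $\mathbb E|X_T(1)-X_T(v)|^2=(1-v)\sum_k\mu^{(k)}$. The right-hand side of the display therefore has mean at most $C'\sqrt{1-v}$, with $C'$ independent of $T$ and $v$. It follows that
$$
\mathbb E\big[I_\tau(\zeta_T)\,\mathbf 1\{|\Delta_T|\le C\}\big]\le2C'\sqrt{1-\tau}.
$$
Since $\Delta_T$ is tight, $K\zeta_T(1)$ is well defined with probability tending to one. By Markov's inequality, for every $\varepsilon>0$,
$$
\lim_{\tau\uparrow1}\limsup_{T\to\infty}\mathbb P\big(\|K\zeta_T-K_\tau\zeta_T\|>\varepsilon\big)=0 .
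$$
This bound and the two convergences above are the hypotheses of the approximation theorem in Billingsley (1999, Theorem 3.2). That theorem yields $K\hat\eta_T=K\zeta_T\Rightarrow\Sigma KW$ on $[0,1]$, and (N) with Slutsky's lemma gives the result. ∎
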